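\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\al}{{\alpha}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ph}{{\varphi}}
\newcommand{\lm}{{\lambda}}
\newcommand{\Gm}{{\Gamma}}
\newcommand{\lme}{\lambda_{0}^{\mathrm{ess}}}
\newcommand{\tmu}{\widetilde{\mu}}

\begin{document}

\title[A short proof of Brooks' theorem for Dirichlet forms]{A short proof of the volume growth bounds for the spectrum of Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haeseler, Keller and Wojciechowski bounded the bottom of the spectrum and of the essential spectrum of a regular Dirichlet form without killing term by the exponential volume growth in an intrinsic metric. We give a short proof of their theorem in its full generality. The test function is the hyperbolic cosine of a cut-off function, minus one, and its energy is estimated by a single convexity inequality. The same functions show that, for a finite metric and infinite total measure, the minimal exponential volume growth also bounds the bottom of the essential spectrum.
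\end{abstract}

\maketitle

\section{Introduction and Main Results}

A theorem of Brooks from 1981 says that on a complete Riemannian manifold of infinite volume the essential spectrum of the Laplacian begins at or below one quarter of the squared exponential volume growth rate \cite{Br}. Refinements for manifolds are found in \cite{Hi,Ku,LW}, versions for strongly local Dirichlet forms in \cite{No,Stu}, and versions for graphs in \cite{DK,Fo,Fuj}. Using the intrinsic metrics of Frank, Lenz and Wingert \cite{FLW}, Haeseler, Keller and Wojciechowski \cite{HKW} obtained such a bound for all regular Dirichlet forms without killing term, local or not.

The aim of this note is to prove their theorem with much less work. Apart from the definition of an intrinsic metric, we use only the spectral theorem and textbook facts on Dirichlet forms.

\smallskip
Throughout, $m$ is a Radon measure with full support on a locally compact separable metric space $X$, and $\E$ is a regular Dirichlet form on $L^{2}(X,m)$ with domain $D$ and no killing term. Its non-negative self adjoint operator is denoted by $L$, and we put
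\[
\lm_{0}(L)=\inf\sigma(L),\qquad \lme(L)=\inf\sigma_{\mathrm{ess}}(L),
\]
with $\inf\emptyset=\infty$. Given an intrinsic metric $\rho:X\times X\to[0,\infty]$ (see Section~\ref{s:DF}), we write $B_{r}(x)=\{y\in X\mid\rho(x,y)\le r\}$. The \emph{exponential volume growth} at a point $x_{0}$ and Sturm's \emph{minimal exponential volume growth} are
\[
\mu=\liminf_{r\to\infty}\frac1r\log m(B_{r}(x_{0})),\qquad
\tmu=\liminf_{r\to\infty}\frac1r\inf_{x\in X}\log\frac{m(B_{r}(x))}{m(B_{1}(x))}.
\]
The result to be proved is \cite[Theorem~1.1]{HKW}.

\begin{thm}[Haeseler, Keller, Wojciechowski]\label{t:main}
Suppose that all balls of the intrinsic metric $\rho$ are compact. Then
\[
\lm_{0}(L)\le\frac{\tmu^{2}}{4}.
\]
If, moreover, $m(\bigcup_{r}B_{r}(x_{0}))=\infty$, then
\[
\lme(L)\le\frac{\mu^{2}}{4}.
\]
\end{thm}

One always has $\tmu\le\mu$. A few more lines, which are not needed for Theorem~\ref{t:main}, give the following improvement.

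\begin{thm}\label{t:minimal}
Suppose that $\rho$ takes finite values, that all its balls are compact and that $m(X)=\infty$. Then $\lme(L)\le\tmu^{2}/4$.
\end{thm}

\begin{remark}
(a) The proof in \cite{HKW} uses the function $(e^{\al r}\wedge e^{\al(2r-\rho(x_{0},\cdot))}-1)_{+}$ and a discontinuous majorant of it. The jump energy is estimated by distinguishing six positions of a pair of points. The norms of the two functions are compared by means of an upper volume bound at radius $2r$ and a lower one at radius $r$. The proof also invokes the Rademacher type theorem of \cite{FLW}. The same test functions and case distinction underlie the later extensions to $p$-Laplacians by Keller and Mugnolo \cite{KM} and to forms with big jumps by Shiozawa \cite{Sh}. For graphs, there is an exposition in \cite[Section~13.2]{KLW}, and Hua and Lu \cite{HL} give a different approach in the case of finite jump size, through decay estimates in the style of \cite{LW}.

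(b) Two changes remove these steps. First, we replace the profile $e^{\al t}-1$ by $\cosh(\al t)-1$, whose derivative is convex on $[0,\infty)$ and \emph{vanishes at zero}. The majorant is then simply the derivative, and one inequality covers all pairs of points, including jumps that leave the support. Secondly, we keep the inner radius of the test function fixed while the outer radius tends to infinity. Then only an upper volume bound is needed, and weak convergence to zero is read off from the supremum norm.

(c) The overall strategy is that of \cite{HKW}, which in turn builds on \cite{Br,Fuj,Stu}: one takes functions of the distance with a plateau, and detects the essential spectrum by weak null sequences. Convexity is a familiar substitute for the chain rule on graphs, see \cite[Lemma~3.8]{KM} for powers. Hyperbolic cosines also occur in the bounds of Friedman and Tillich \cite{FT} for eigenvalues of manifolds in terms of distances and volumes of subsets.

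(d) The conclusion of Theorem~\ref{t:minimal} is stated in a remark in \cite[Section~1]{HKW} under the assumption $\inf_{x}m(B_{1}(x))>0$. We are not aware of an earlier proof without this assumption. We do not discuss the refined constants which \cite{HKW} obtains for restricted jump size.
\end{remark}

Section~\ref{s:prelim} fixes the setting and defines the test functions. Section~\ref{s:proof} contains the energy estimate and the proofs of both theorems. In Section~\ref{s:appl} we turn to graphs and to an example in which the bound of Theorem~\ref{t:minimal} is attained.

\section{Preliminaries}\label{s:prelim}

\subsection{Dirichlet forms}\label{s:DF}

Functions are real-valued, $\|\cdot\|$ is the norm of $L^{2}(X,m)$ and $\E(u)=\E(u,u)$. We use the following standard facts from \cite[Sections~1.4 and~3.2]{FOT}.

The bounded functions in $D$ form an algebra. For every compact set there is a function in $D\cap C_{c}(X)$ which equals $1$ on it. For $u\in D\cap C_{c}(X)$ the Beurling--Deny formula reads
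\[
\E(u)=\int_{X}d\Gm^{(c)}(u)+\int_{X\times X\setminus d}(u(x)-u(y))^{2}\,dJ(x,y).
\]
Here $\Gm^{(c)}(u)$ is the strongly local energy measure, $d$ is the diagonal, and the jump measure $J$ is symmetric. We set
\[
\Gm^{(j)}(u)(K)=\int_{K\times X\setminus d}(u(x)-u(y))^{2}\,dJ(x,y),\qquad \Gm=\Gm^{(c)}+\Gm^{(j)}.
\]
If $u\in D\cap C_{c}(X)$ and $\ph\in C^{1}(\R)$ with $\ph(0)=0$, then $\ph(u)\in D\cap C_{c}(X)$ and the \emph{chain rule}
\begin{equation}\label{e:chain}
d\Gm^{(c)}(\ph(u))=\ph'(u)^{2}\,d\Gm^{(c)}(u)
\end{equation}
holds \cite[Theorem~3.2.2]{FOT}.

A function is \emph{locally in $D$} if on each relatively compact open set it coincides with an element of $D$. The measure $\Gm(u)$ is still defined for continuous functions $u$ of this kind, and $\Gm(c-u)=\Gm(u)$ for constants $c$.

For a pseudo metric $\rho:X\times X\to[0,\infty]$ and $A\subseteq X$ let $\rho_{A}=\inf_{z\in A}\rho(z,\cdot)$. Following \cite[Definition~4.1]{FLW}, $\rho$ is an \emph{intrinsic metric} if there are Radon measures with $m^{(c)}+m^{(j)}\le m$ such that every function $\rho_{A}\wedge T$, $T>0$, is continuous, is locally in $D$, and satisfies $\Gm^{(c)}(\rho_{A}\wedge T)\le m^{(c)}$ and $\Gm^{(j)}(\rho_{A}\wedge T)\le m^{(j)}$. Of these two inequalities we need only the sum,
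\begin{equation}\label{e:intrinsic}
\Gm(\rho_{A}\wedge T)\le m.
\end{equation}

In Sections~\ref{s:prelim} and~\ref{s:proof}, $\rho$ is an intrinsic metric with compact balls. By continuity, a ball of positive radius is a neighborhood of its center. Hence $0<m(B_{r}(x))<\infty$ for $r>0$, and $\mu,\tmu\in[0,\infty]$.

\subsection{Weak null sequences and the essential spectrum}

The following criterion is well known, see for instance \cite[Proposition~2.1]{HKW}. It holds for every closed non-negative form.

\begin{proposition}\label{p:weak}
If $u_{n}\in D$, $\|u_{n}\|=1$ and $u_{n}\to0$ weakly in $L^{2}(X,m)$, then $\lme(L)\le\liminf_{n}\E(u_{n})$.
\end{proposition}

\begin{proof}
Let $0\le\lm<\lme(L)$. The spectral projection $P=1_{[0,\lm]}(L)$ has finite rank, so $\|Pu_{n}\|\to0$. By the spectral theorem, $\E(u_{n})\ge\lm(1-\|Pu_{n}\|^{2})\to\lm$.
\end{proof}

\subsection{The test functions}

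For $x\in X$, $0<R<r$ and $\al>0$ define
\begin{equation}\label{e:def}
w=\big(r-R-\rho_{B_{R}(x)}\big)_{+},\qquad f=\cosh(\al w)-1.
\end{equation}
Both functions attain their maximum at every point of $B_{R}(x)$, where $w=r-R$. Both vanish outside $B_{r}(x)$, because $\rho(x,\cdot)\le R+\rho_{B_{R}(x)}$. The next lemma, compare \cite[Proposition~4.6]{FLW}, only unpacks the definition of an intrinsic metric.

\begin{lemma}\label{l:w}
We have $w\in D\cap C_{c}(X)$ and $\Gm(w)\le m$.
\end{lemma}

\begin{proof}
With $T=r-R$ and $A=B_{R}(x)$ we have $w=T-\rho_{A}\wedge T$. So $w\in C_{c}(X)$, and $\Gm(w)\le m$ by \eqref{e:intrinsic}. Take $\chi\in D\cap C_{c}(X)$ equal to $1$ on $B_{r}(x)$, and $v\in D$ equal to $\rho_{A}\wedge T$ on the support of $\chi$. By truncation we may take $v$ bounded. Then $w=T\chi-v\chi\in D$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\subsection{The energy estimate}

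\begin{lemma}\label{l:energy}
The function $f$ in \eqref{e:def} belongs to $D$, and
\[
\E(f)^{1/2}\le\al\big(\|f\|+m(B_{r}(x))^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\ph(t)=\cosh(\al t)-1$, so that $f=\ph(w)\in D$. On $[0,\infty)$ the derivative $\ph'(t)=\al\sinh(\al t)$ is non-negative and convex. Its integral between two points $s,t\ge0$ is therefore at most the area of the trapezoid, which gives
\[
(\ph(s)-\ph(t))^{2}\le\Big(\frac{\ph'(s)+\ph'(t)}{2}\Big)^{2}(s-t)^{2}\le\frac{\ph'(s)^{2}+\ph'(t)^{2}}{2}\,(s-t)^{2}.
\]
Put $s=w(y)$ and $t=w(z)$, and integrate. As $J$ is symmetric, we get
\begin{equation}\label{e:jump}
\int_{X\times X\setminus d}(f(y)-f(z))^{2}\,dJ(y,z)\le\int_{X}\ph'(w)^{2}\,d\Gm^{(j)}(w).
\end{equation}
Adding the strongly local part, given by \eqref{e:chain}, and using $\Gm(w)\le m$, we obtain
\[
\E(f)\le\int_{X}\ph'(w)^{2}\,d\Gm(w)\le\al^{2}\|\sinh(\al w)\|^{2}.
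\]
Finally, $0\le\sinh(\al w)\le f+1_{B_{r}(x)}$, since $\sinh\le\cosh$ and $w=0$ outside $B_{r}(x)$. The triangle inequality in $L^{2}(X,m)$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
On $B_{R}(x)$ the function $f$ equals its maximum, so
\begin{equation}\label{e:norm}
\|f\|\ge\|f\|_{\infty}\,m(B_{R}(x))^{1/2},\qquad \|f\|_{\infty}=\cosh(\al(r-R))-1.
\end{equation}
By Lemma~\ref{l:energy}, the unit vector $u=f/\|f\|$ thus satisfies $\|u\|_{\infty}\le m(B_{R}(x))^{-1/2}$ and
\begin{equation}\label{e:key}
\E(u)^{1/2}\le\al+\frac{\al}{\cosh(\al(r-R))-1}\left(\frac{m(B_{r}(x))}{m(B_{R}(x))}\right)^{1/2}.
\end{equation}
For fixed $R$ and $\al$, the denominator grows like $e^{\al r}$ as $r\to\infty$. Both claims follow from this, and for each we may assume that the growth rate in question is finite.

Let $\tmu/2<\beta<\al$ and $R=1$. There are arbitrarily large $r$, with centers $x$ depending on $r$, such that $m(B_{r}(x))\le e^{2\beta r}m(B_{1}(x))$. Along these, the last term of \eqref{e:key} tends to zero. Since $\lm_{0}(L)\le\E(u)$, we get $\lm_{0}(L)\le\al^{2}$. Letting $\al\downarrow\tmu/2$ proves the first claim.

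Now let $\mu/2<\beta<\al$, $x=x_{0}$ and $R=n\in\N$. There are arbitrarily large $r$ with $m(B_{r}(x_{0}))\le e^{2\beta r}$. Along these, with $n$ fixed, the last term of \eqref{e:key} again tends to zero. So for every $n$ there is a unit vector $u_{n}\in D$ with
\[
\E(u_{n})^{1/2}\le\al+\frac1n,\qquad \|u_{n}\|_{\infty}\le m(B_{n}(x_{0}))^{-1/2}.
\]
By assumption $m(B_{n}(x_{0}))\to\infty$. Hence $\langle u_{n},\psi\rangle\to0$ for all $\psi$ in the dense subspace $L^{1}\cap L^{2}$, and so $u_{n}\to0$ weakly. Proposition~\ref{p:weak} gives $\lme(L)\le\al^{2}$. Letting $\al\downarrow\mu/2$ proves the second claim.
\end{proof}

\subsection{A sharper bound for the essential spectrum}

\begin{proof}[Proof of Theorem~\ref{t:minimal}]
If $\tmu=\mu$, then Theorem~\ref{t:main} applies. Otherwise let $\tmu/2<\beta<\al<\mu/2$, and choose $x_{k}\in X$ and $1<r_{k}\to\infty$ with
\[
m(B_{r_{k}+1}(x_{k}))\le e^{2\beta(r_{k}+1)}m(B_{1}(x_{k})).
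\]
Let $w_{k}$, $f_{k}$ be given by \eqref{e:def} with $x=x_{k}$, $R=1$, $r=r_{k}$, and put $u_{k}=f_{k}/\|f_{k}\|$. By \eqref{e:norm} and Lemma~\ref{l:energy},
\[
\eps_{k}:=\frac{m(B_{r_{k}+1}(x_{k}))}{\|f_{k}\|^{2}}\to0,\qquad \E(u_{k})^{1/2}\le\al\big(1+\eps_{k}^{1/2}\big).
\]

We show that $u_{k}(y)\to0$ for each $y\in X$. As $\rho$ is finite, the growth rate at $y$ also equals $\mu$, which exceeds $2\al$. So there is $C_{y}$ with $e^{2\al s}\le C_{y}\,m(B_{s+1}(y))$ for all $s\ge0$. Let $s=w_{k}(y)$. If $s=0$, then $f_{k}(y)=0$. If $s>0$, then $\rho(x_{k},y)\le r_{k}-s$, and therefore
\[
f_{k}(y)^{2}\le e^{2\al s}\le C_{y}\,m(B_{s+1}(y))\le C_{y}\,m(B_{r_{k}+1}(x_{k})).
\]
In either case $u_{k}(y)^{2}\le C_{y}\eps_{k}\to0$.

A bounded sequence in $L^{2}$ which tends to zero pointwise tends to zero weakly. Proposition~\ref{p:weak} yields $\lme(L)\le\al^{2}$, and we let $\al\downarrow\tmu/2$.
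\end{proof}

\section{Applications}\label{s:appl}

\subsection{Weighted graphs}

Let $X$ be countable, $m:X\to(0,\infty)$, and let $b:X\times X\to[0,\infty)$ be symmetric with zero diagonal and $\sum_{y}b(x,y)<\infty$ for all $x$. Denote by $L^{\max}$ the operator of the closed form
\[
\E^{\max}(u)=\frac12\sum_{x,y\in X}b(x,y)(u(x)-u(y))^{2},
\]
whose domain consists of all $u\in\ell^{2}(X,m)$ for which the sum is finite. As in \cite[Section~4.1]{HKW}, the balls need not be finite sets when one works with this operator.

\begin{corollary}
Let $\rho$ be a finite pseudo metric whose balls have finite measure and which satisfies $\frac12\sum_{y}b(x,y)\rho(x,y)^{2}\le m(x)$ for all $x\in X$. If $m(X)=\infty$, then
\[
\lm_{0}(L^{\max})\le\lme(L^{\max})\le\frac{\tmu^{2}}{4}.
\]
\end{corollary}

\begin{proof}
Take $J=b/2$. Since $|w(y)-w(z)|\le\rho(y,z)$, we have $\Gm^{(j)}(w)\le m$. The functions $f$ and $\sinh(\al w)$ are bounded and vanish outside a set of finite measure, so they lie in $\ell^{2}(X,m)$. By \eqref{e:jump}, $f$ belongs to the domain of $\E^{\max}$ and obeys the estimate of Lemma~\ref{l:energy}. The proofs of Theorems~\ref{t:main} and~\ref{t:minimal} now apply unchanged.
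\end{proof}

\subsection{A weighted line}

In the following example Theorem~\ref{t:minimal} is sharp and Theorem~\ref{t:main} does not determine $\lme(L)$.

\begin{example}
Let $X=\R$ and $dm=h\,dt$, where $h(t)=e^{t}$ for $t\le0$ and $h(t)=e^{2t}$ for $t\ge0$. Let $\E$ be the closure of $\int(u')^{2}dm$ on $C_{c}^{\infty}(\R)$. The Euclidean distance is intrinsic, $\mu=2$ and $\inf_{x}m(B_{1}(x))=0$. For $r\ge1$ we have $m(B_{r}(-r))\le1$ and $m(B_{1}(-r))\ge e^{-r}$, so $\tmu\le1$. Thus Theorem~\ref{t:main} gives $\lme(L)\le1$, while Theorem~\ref{t:minimal} gives $\lme(L)\le1/4$. On the other hand, $h\le h'$ almost everywhere, so for $u\in C_{c}^{\infty}(\R)$
\[
\|u\|^{2}\le\int u^{2}h'\,dt=-2\int uu'h\,dt\le2\|u\|\,\E(u)^{1/2}.
\]
Hence $\lm_{0}(L)=\lme(L)=1/4$.
\end{example}

\end{document}
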